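\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\HH}{\mathbb H}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\voct}{v_{\rm oct}}
\newcommand{\eps}{\varepsilon}

\title{Antiprisms and the volumes of ideal right-angled polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $V$, we find the ideal right-angled hyperbolic polyhedron of least volume with $V$ vertices. It is unique: an antiprism if $V$ is even, and a twisted antiprism if $V$ is odd. Vesnin and Egorov had found these minimizers by computer for $V\le 21$. We regard the polyhedron as an alternating link diagram, smooth its crossings one at a time, and use its orthogonal circle pattern to give a sharp estimate for the volume lost. This yields a sharp lower bound on volume in terms of the numbers of faces of each checkerboard color.
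\end{abstract}

\maketitle

\section{Introduction}

An ideal polyhedron in $\HH^3$ with all dihedral angles $\pi/2$ is determined by its $1$--skeleton, so its volume is an invariant of a $4$--valent planar graph. One of the first questions about this invariant is: Which polyhedron with $V$ vertices has the least volume?

There are two candidates. For $n\geq3$, the \emph{antiprism} $A_n$ has two $n$--gons separated by a band of $2n$ triangles, and has $2n$ vertices. The first one, $A_3$, is the regular ideal octahedron, of volume $\voct\approx3.66386$. The \emph{twisted antiprism} $A_n^+$ is obtained by gluing $A_3$ to $A_n$ along a triangular face, and has $2n+3$ vertices. These two families realize every possible $V$.

Vesnin and Egorov \cite{VE} computed the volumes of all ideal right-angled polyhedra with $V\le21$, and found that the minimum is always attained in these families; see also \cite{EV}. Whether this holds for all $V$ has remained open. The best general lower bound has been Atkinson's $\frac{\voct}{4}(V-2)$ \cite{Atkinson}, which rests on work of Miyamoto \cite{Miyamoto}.

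In this paper we settle the question. Champanerkar, Kofman and Purcell \cite{CKP} showed that right-angled polyhedra are what remains of an alternating link diagram after its bigons and squares are collapsed to ideal vertices, and that their volumes can be read from a circle pattern by coning from a vertex. We smooth a crossing, carry out the resulting collapse continuously, and measure the volume that disappears. The argument has three parts.

\subsection*{Geometry}
Inoue \cite{Inoue} showed that the volume of a compact right-angled polyhedron decreases when a suitable edge is flattened. Belletti \cite{Belletti} proved a corresponding monotonicity for ideal right-angled polyhedra. In Section~\ref{Sec:geometry}, we use the hyperideal polyhedra of Bao and Bonahon \cite{BB} to bound the decrease from below by the integral of the length of a single edge.

\subsection*{Circle patterns}
Hodgson and Kerckhoff \cite{HK} controlled volume during Dehn filling by combining the Schl\"afli formula with a packing argument around the core geodesic. In Section~\ref{Sec:circles}, we follow this strategy, with the packing supplied by the circles of one checkerboard color. When the crossing lies on a triangular face, the estimate is sharp.

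\subsection*{Combinatorics}
Barnette and Gr\"unbaum \cite{BG} showed that every $3$--connected graph can be reduced to $K_4$ one edge at a time. In Section~\ref{Sec:combinatorics}, we apply this to the Tait graph of the diagram and add up the estimates.

\vspace{.1in}

To state the outcome, put
\[ u=\frac{\voct}{4},\qquad \delta(n)=\int_0^{\pi/n}(\pi-ns)\sec s\,ds\quad(n\ge2). \]
Then $\vol(A_n)=2nu-\delta(n)$; see Lemma~\ref{Lem:delta}.

\begin{named}{Theorem~\ref{Thm:main}}
If an ideal right-angled polyhedron $P$ is checkerboard colored with $w$ white faces and $b$ black faces, then
\[ \vol(P)\ \ge\ 2u(w-1)-\delta(2b-w-1). \]
\end{named}

\subsection*{Smallest volumes}
In Section~\ref{Sec:volume}, we deduce our main result.

\begin{named}{Theorem~\ref{Thm:minimal}}
For every $n\ge3$, the antiprism $A_n$ is the unique ideal right-angled polyhedron of least volume with $2n$ vertices, and the twisted antiprism $A_n^+$ is the unique one of least volume with $2n+3$ vertices.
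\end{named}

We also show that, apart from the antiprisms, only finitely many ideal right-angled polyhedra have volume less than $\voct/4$ per vertex, and we improve the lower volume bound of \cite{AST,Lackenby} for alternating links with polyhedral diagrams. Our results do not cover compact right-angled polyhedra; see Section~\ref{Sec:questions}.

\section{Geometry}\label{Sec:geometry}

\subsection{Background on hyperideal polyhedra}
We work in the Klein model. A \emph{polyhedral graph} is a $3$--connected simple planar graph. Every polyhedral graph $Q$ is the $1$--skeleton of a convex polytope $K(Q)$ whose edges are tangent to the sphere $\partial\HH^3$. Truncating $K(Q)$ along the polar planes of its vertices gives an ideal right-angled polyhedron $P(Q)$. Its \emph{white} faces, \emph{black} faces and ideal vertices correspond to the vertices, faces and edges of $Q$.

By Andreev's theorem, every checkerboard colored ideal right-angled polyhedron arises in this way; see \cite{Atkinson,Belletti} and \cite[Section~4]{CKP}. If its $1$--skeleton is viewed as an alternating link diagram, then $Q$ is the Tait graph. Exchanging the colors replaces $Q$ by its dual.

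A convex polytope is \emph{hyperideal} if its vertices lie outside the closed ball and its edges meet $\HH^3$. The polar planes of its vertices are then disjoint, and truncating along them leaves a compact polyhedron. Volumes and edge lengths always refer to this truncation, whose faces we color white and black as above. We use the following results.

\begin{enumerate}
\item[(H1)] \cite{BB} Assign exterior angles in $(0,\pi)$ to the edges of $Q$, and hence to those of its dual. Suppose their sum exceeds $2\pi$ along each cycle of the dual, and exceeds $\pi$ along each embedded path that joins two vertices of a dual face without lying in the boundary of that face. Then they are realized by a hyperideal polyhedron with $1$--skeleton $Q$, unique up to isometry.
\item[(H2)] \cite{Schlenker}; see also \cite{LY}. The interior dihedral angles $\theta_i$ of hyperideal tetrahedra range over an open convex set. The volume is a concave function of them, and $\partial\vol/\partial\theta_i=-\ell_i/2$, where $\ell_i$ is the edge length.
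\item[(H3)] \cite{Belletti} A hyperideal polyhedron with $1$--skeleton $Q$ has volume at most $\vol P(Q)$.
\end{enumerate}

\subsection{Smoothing a crossing}
Deleting an edge of the Tait graph smooths a crossing of the diagram. An endpoint of degree $3$ then becomes a bigon, and the rational reduction of \cite{CKP} replaces that bigon by a single crossing.

\begin{definition}
An edge $e$ of a polyhedral graph $Q$ is \emph{removable} if $Q-e$ is a subdivision of a polyhedral graph $Q'$.
\end{definition}

Throughout this section and the next, $e=xy$ is a removable edge, and $Z_1,Z_2$ are the faces of $Q$ containing it. For $0<\eps<\pi/3$ and $0<\theta<\pi-2\eps$, let $X(\eps,\theta)$ be the hyperideal polyhedron with $1$--skeleton $Q$ whose interior dihedral angle is $\theta$ at $e$ and $\eps$ at every other edge. It exists by (H1), since the cycles there have at least three edges and the paths have at least two. Let $\ell(\eps,\theta)$ be the length of $e$.

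\begin{proposition}\label{Prop:integral}
Suppose $\lambda$ is a nonnegative measurable function with $\liminf_{\eps\to0}\ell(\eps,\theta)\ge\lambda(\theta)$ for all $\theta\in(0,\pi)$. Then
\[ \vol P(Q)-\vol P(Q')\ \ge\ \frac12\int_0^\pi\lambda(\theta)\,d\theta. \]
\end{proposition}

We prove this after an example and a lemma.

\begin{example}[Wheels]
If $Q$ is the wheel with $n\ge4$ spokes, then $P(Q)=A_n$. A spoke $e$ is removable, and $P(Q')=A_{n-1}$. The white face at the rim end of $e$ is a triangle with angles $\theta,\eps,\eps$. As $\eps\to0$ and $\theta\to\pi$, its area tends to zero. This is the bigon collapsing to an ideal vertex.
\end{example}

\begin{lemma}\label{Lem:tangent}
Let $X$ be a hyperideal polyhedron with $1$--skeleton $Q$, edge lengths $\ell_f$ and interior angles $\theta_f$. If $X'$ is another one, with angles $\theta'_f$, then
\begin{equation}\label{Eq:tangent}
\vol X'\ \le\ \vol X-\frac12\sum\nolimits_f\ell_f\,(\theta'_f-\theta_f).
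\end{equation}
The same inequality holds with $\vol P(Q')$ on the left, if we set $\theta'_e=\pi$ and $\theta'_f=0$ for $f\ne e$.
\end{lemma}

\begin{proof}
Triangulate by diagonals each face of $Q$ that misses $x$, using the diagonals from $y$ if the face contains $y$. Cone these triangles to $x$. This divides $X$ and $X'$ into hyperideal tetrahedra in the same combinatorial way, and the truncated tetrahedra tile the truncated polyhedra.

By (H2), inequality \eqref{Eq:tangent} holds for each pair of corresponding tetrahedra. Add these inequalities. In both polyhedra, the angles sum to $\pi$ around a diagonal of a face and to $2\pi$ around an interior edge. So only the edges of $Q$ contribute, and \eqref{Eq:tangent} follows.

For the second statement, we draw $Q$ on $K(Q')$. An endpoint of $e$ of degree $3$ subdivides an edge of $Q'$; place it where that edge touches the sphere. Then $e$ is a chord of a face of $K(Q')$. The same triangulation divides $K(Q')$ into nondegenerate Euclidean tetrahedra, because our choice of diagonals avoids collinear triples. The edges of $Q$ other than $e$ are tangent to the sphere, and all other edges of the triangulation meet $\HH^3$.

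Each of these tetrahedra is a limit of hyperideal ones. Indeed, a vertex on the sphere lies on at most one tangent edge of the tetrahedron. Move that vertex slightly outside the ball, by prolonging the tangent edge if there is one. Then shrink the tetrahedron very slightly towards the center of the ball.

Apply (H2) to the tetrahedra of $X$ and these approximations, add, and pass to the limit. The face planes of the limiting tetrahedra meet $\HH^3$, so the dihedral angles converge. Their sums tend to $0$ around tangent edges, to $\pi$ around $e$ and the diagonals, and to $2\pi$ around interior edges. By Fatou's lemma, the lower limit of the total truncated volume is at least $\vol P(Q')$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:integral}]
Write $W(\eps,\theta)=\vol X(\eps,\theta)$. By \eqref{Eq:tangent}, $W$ decreases in $\eps$. By (H3), it is bounded, so it has a finite limit $W(0,\theta)$ as $\eps\to0$.

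Let $S$ be the total length of the edges of $X(\eps,\theta)$ other than $e$. For small $\eps$, the two parts of Lemma~\ref{Lem:tangent} give
\[ W(2\eps,\theta)\le W(\eps,\theta)-\tfrac12\eps S,\qquad \vol P(Q')\le W(\eps,\theta)+\tfrac12\eps S. \]
Hence $\vol P(Q')\le 2W(\eps,\theta)-W(2\eps,\theta)$, and so $\vol P(Q')\le W(0,\theta)$.

Again by \eqref{Eq:tangent}, $W(\eps,\cdot)$ is concave, with a supporting line of slope $-\ell(\eps,\theta)/2$ at $\theta$. Therefore, for $0<\theta_0<\theta_1<\pi$ and small $\eps$,
\[ \vol P(Q)\ \ge\ W(\eps,\theta_0)\ =\ W(\eps,\theta_1)+\frac12\int_{\theta_0}^{\theta_1}\ell(\eps,\theta)\,d\theta. \]
Let $\eps\to0$, using Fatou's lemma, and then let $\theta_0\to0$ and $\theta_1\to\pi$.
\end{proof}

\section{Circle patterns}\label{Sec:circles}

We now bound the length of $e$ from below, which gives the following estimates.

\begin{theorem}\label{Thm:loss}
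Let $e=xy$ be a removable edge of $Q$, with endpoints of degrees $d_x$ and $d_y$. Let $D=\vol P(Q)-\vol P(Q')$.
\begin{enumerate}
\item If $d_y=3$, then $D\ge 2u+\delta(d_x-1)-\delta(d_x)$.
\item In all cases, $D\ge\dfrac{\pi^2}{4(d_x+d_y-5)}$ and $D\ge\dfrac{\pi^2}{8(d_y-2)}$.
\end{enumerate}
\end{theorem}

Part (1) is an equality when $e$ is a spoke of a wheel. The proof occupies the rest of the section. Put
\[ g(s)=\int_0^s\sec t\,dt=\log(\sec s+\tan s), \]
so that $g(s)\ge s$ and $\sinh g(s)=\tan s$.

\begin{lemma}\label{Lem:delta}
We have $\vol(A_n)=2nu-\delta(n)$ and $\int_0^{\pi/2}g=2u$. The function $\delta$ decreases to $0$, with
\[ \delta(2)=4u,\quad\delta(3)=2u=1.8319\ldots,\quad\delta(4)=1.3046\ldots,\]
\[\delta(5)=1.0217\ldots,\quad\delta(6)=0.8421\ldots \]
Moreover, for $n\ge3$,
\begin{equation}\label{Eq:difference}
\delta(n-1)-\delta(n)=\int_0^{\pi/(n-1)}\min\{s,\ \pi-(n-1)s\}\,\sec s\,ds,
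\end{equation}
which is decreasing in $n$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the Lobachevsky function, and let $G(s)=\Lambda(\frac\pi4+\frac s2)+\Lambda(\frac\pi4-\frac s2)$. Thurston's formula \cite[Section~6.8]{Thurston} is $\vol(A_n)=2nG(\pi/n)$. Since $G(0)=u$ and $G'=-g/2$, we get
\[ 2nG(\pi/n)=2nu-n\int_0^{\pi/n}g=2nu-\delta(n), \]
integrating by parts in the last step. Now $G(\pi/2)=0$ gives the case $n=2$, and $\vol(A_3)=4u$ gives $\delta(3)$. The remaining claims follow from the definition of $\delta$.
\end{proof}

\subsection{The pattern around an edge}
Each face $F$ of the truncation of $X(\eps,\theta)$ determines an open disk $D_F\subset\partial\HH^3$, cut off by the plane of $F$ on the side away from the polyhedron.

\begin{lemma}\label{Lem:disjoint}
If $F,F'\notin\{Z_1,Z_2\}$ are disjoint faces, then $D_F$ and $D_{F'}$ are disjoint.
\end{lemma}

\begin{proof}
All dihedral angles along $F$ are at most $\pi/2$, so orthogonal projection to the plane of $F$ maps the truncated polyhedron into $F$. The same is true of $F'$. A shortest segment from $F$ to $F'$ is therefore perpendicular to both planes. Thus the planes are disjoint, and the polyhedron lies between them.
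\end{proof}

Pass to the upper half-space model. Put $e$ on the vertical axis, so that $Z_1$ and $Z_2$ bound the wedge over the sector $0\le\arg z\le\theta$. Arrange that the white faces at $y$ and $x$ lie on the hemispheres of radii $1$ and $\exp\ell(\eps,\theta)$ centered at $0$.

There are $d_y-2$ black faces at $y$ other than $Z_1,Z_2$; call their disks \emph{inner}. Call the disks of the $d_x-2$ such faces at $x$ \emph{outer}. No face is of both kinds, because $Q$ is polyhedral.

Fix $\theta$, and take a sequence $\eps\to0$ along which $\ell(\eps,\theta)$ tends to its lower limit $\ell$. We may assume $\ell<\infty$, since we only want lower bounds. Pass to a subsequence so that the inner and outer disks converge, possibly to points.

\begin{lemma}\label{Lem:limit}
The limiting disks have the following properties.
\begin{enumerate}
\item The inner disks are orthogonal to the circle $|z|=1$, and their closures cover its arc in the sector. The outer disks have the same relation to the circle $|z|=\exp\ell$. Each disk contains at most half of its circle.
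\item Each inner disk is disjoint from each outer disk and from $\{|z|>\exp\ell\}$.
\item If $d_y=3$, the inner disk lies in the sector and is tangent to both of its sides on $|z|=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The white face at $y$ is a compact polygon with a vertex of angle $\theta$ on the axis. Every ray from that vertex within the angle leaves the polygon through the plane of an inner disk. The same holds at $x$, and (1) follows on taking limits.

Before the limit, an inner and an outer disk are either disjoint, by Lemma~\ref{Lem:disjoint}, or overlap in a lens of angle $\eps$. The face of an inner disk does not meet the white face at $x$, so Lemma~\ref{Lem:disjoint} applies to that pair too. This gives (2).

If $d_y=3$, the white face at $y$ is a triangle with angles $\theta,\eps,\eps$, which gives (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:loss}\,(2)]
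The disk orthogonal to $|z|=r$ over an arc of angle $2\gamma<\pi$ meets the ray through the midpoint of the arc in the segment $|\log(|z|/r)|<g(\gamma)$. So any orthogonal disk over a larger arc contains this segment.

By Lemma~\ref{Lem:limit}(1), we can cut $[0,\theta]$ into at most $d_y-2$ intervals, each covered by one inner disk. One of them has length at least $\theta/(d_y-2)$. By Lemma~\ref{Lem:limit}(2),
\[ \ell\ \ge\ g\Big(\frac{\theta}{2(d_y-2)}\Big)\ \ge\ \frac{\theta}{2(d_y-2)}. \]
Now cut $[0,\theta]$ in the same way for the outer disks. The common refinement has at most $N=d_x+d_y-5$ intervals, so one has length at least $\theta/N$. On the ray through its midpoint, an inner and an outer disk cover disjoint segments. Hence $\ell\ge2g(\theta/2N)\ge\theta/N$. Apply Proposition~\ref{Prop:integral} to these two bounds.
\end{proof}

\subsection{Crossings on a triangular face}
Now let $d_y=3$, and write $d=d_x$ and $\varphi=\theta/2$. For $0\le\alpha<\pi/2$, define $L\ge0$ and $\beta\in[0,\pi/2)$ by
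\[ \sinh L(\alpha,\varphi)=\frac{\tan\varphi}{\cos\alpha},\qquad \sin\beta(\alpha,\varphi)=\sin\alpha\cos\varphi. \]
Both functions increase with $\alpha$. Let $\alpha_d(\varphi)$ be the unique solution of $\beta(\alpha,\varphi)+(d-1)\alpha=\pi$.

\begin{lemma}\label{Lem:inscribed}
If $d_y=3$, then $\ell\ge L(\alpha_d(\varphi),\varphi)$.
\end{lemma}

\begin{proof}
View $\{|z|<\exp\ell\}$ as the Poincar\'e disk. By Lemma~\ref{Lem:limit}, the part of the sector not covered by outer disks is a hyperbolic polygon of finite area. The inner disk lies in this polygon, so it is a hyperbolic disk of finite radius $R$. Let $c$ be its center. Define $\alpha$ by $\sin\alpha=1/\cosh R$, so that a geodesic at distance $R$ from $c$ subtends the angle $2\alpha$ at $c$.

The inner disk touches each side of the sector at a hyperbolic distance $\rho$ from $0$, where $\sinh\rho=1/\sinh\ell$. The points $0$, $c$ and a point of tangency span a right triangle with legs $\rho$ and $R$, and with angle $\varphi$ at $0$. Let $\beta$ be its angle at $c$. Then
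\[ \tan\varphi=\frac{\tanh R}{\sinh\rho}=\cos\alpha\,\sinh\ell,\qquad \cos\varphi=\cosh R\,\sin\beta. \]
That is, $\ell=L(\alpha,\varphi)$ and $\beta=\beta(\alpha,\varphi)$.

As seen from $c$, the arc at infinity outside the sector subtends $2(\alpha+\beta)$. The rest of the circle at infinity is covered by the $d-2$ outer disks. They miss the inner disk, so each subtends at most $2\alpha$. Thus $\beta+(d-1)\alpha\ge\pi$, and so $\alpha\ge\alpha_d(\varphi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:loss}\,(1)]
The definitions give $\tanh L=\sin\varphi/\cos\beta$, and therefore
\[ \frac{\partial L}{\partial\alpha}=\frac{\tan\alpha\,\sin\varphi}{\cos\beta}=-\sec\alpha\,\frac{\partial\beta}{\partial\varphi}. \]
Also $L(0,\varphi)=g(\varphi)$. By Proposition~\ref{Prop:integral} and Lemmas~\ref{Lem:delta} and~\ref{Lem:inscribed},
\[ D\ \ge\ \int_0^{\pi/2}L(\alpha_d(\varphi),\varphi)\,d\varphi\ =\ 2u+\iint_\Omega\sec\alpha\,\Big(-\frac{\partial\beta}{\partial\varphi}\Big)\,d\varphi\,d\alpha, \]
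where $\Omega$ is the region $\beta(\alpha,\varphi)<\pi-(d-1)\alpha$. For fixed $\alpha$, the function $\beta$ decreases from $\alpha$ to $0$ as $\varphi$ runs from $0$ to $\pi/2$. So the double integral equals
\[ \int_0^{\pi/(d-1)}\min\{\alpha,\ \pi-(d-1)\alpha\}\,\sec\alpha\,d\alpha, \]
which is $\delta(d-1)-\delta(d)$ by \eqref{Eq:difference}.
\end{proof}

\section{Combinatorics}\label{Sec:combinatorics}

It remains to find a function of the Tait graph that changes by no more than Theorem~\ref{Thm:loss} allows.

\begin{definition}
A \emph{hub} of $Q$ is a vertex of degree at least $4$. If $Q$ has $w$ vertices and $b$ faces, put
\[ n(Q)=3+\sum\nolimits_x(d_x-3)=2b-w-1,\qquad B(Q)=2u(w-1)-\delta(n(Q)). \]
\end{definition}

The two expressions for $n(Q)$ agree by Euler's formula. For the wheel with $n$ spokes, $n(Q)=n$ and $B(Q)=\vol(A_n)$.

\begin{theorem}[Barnette--Gr\"unbaum \cite{BG}]\label{Thm:BG}
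Every polyhedral graph other than $K_4$ has a removable edge.
\end{theorem}

\begin{lemma}\label{Lem:step}
If $Q'$ is obtained by removing a removable edge of $Q$, then
\[ \vol P(Q)-B(Q)\ \ge\ \vol P(Q')-B(Q'). \]
If $Q$ has at least two hubs and $Q'$ has at most one, the two sides differ by at least $1/100$.
\end{lemma}

\begin{proof}
Label the edge $xy$ so that $d_x\ge d_y$. Put $n=n(Q)$ and $\Delta=B(Q)-B(Q')$. We compare $\Delta$ with the volume loss $D$ of Theorem~\ref{Thm:loss}. Note that the number of hubs drops only if $x$ or $y$ has degree exactly $4$.

\textbf{Case 1:} $d_x=d_y=3$. Two vertices disappear, and $n(Q')=n$. So $\Delta=4u=2u+\delta(2)-\delta(3)\le D$. The hubs do not change.

\textbf{Case 2:} $d_x\ge4$ and $d_y=3$. One vertex disappears, and $n(Q')=n-1$. So $\Delta=2u+\delta(n-1)-\delta(n)$. Since $n\ge d_x$, Theorem~\ref{Thm:loss}(1) and Lemma~\ref{Lem:delta} give $\Delta\le D$. If the number of hubs drops from two to one, then $d_x=4$ and $n\ge5$, so
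\[ D-\Delta\ \ge\ \delta(3)-2\delta(4)+\delta(5)\ >\ 0.24. \]

\textbf{Case 3:} $d_y\ge4$. No vertex disappears. Put $j=n(Q')=n-2\ge3$, so that $\Delta=\delta(j)-\delta(j+2)$. Since $d_x+d_y-5\le j$, Theorem~\ref{Thm:loss}(2) gives $D\ge\pi^2/(4j)$.

If $j=3$, then $D>0.822$ and $\Delta<0.811$, which proves both claims. If $j\ge4$, bound $\sec s$ by $\sqrt2$ in the integral for $\Delta$ to get
\[ \Delta\ \le\ \sqrt2\,\Big(\frac{\pi^2}{2j}-\frac{\pi^2}{2(j+2)}\Big)=\frac{\sqrt2\,\pi^2}{j(j+2)}\ <\ \frac{\pi^2}{4j}\ \le\ D. \]
If in addition the number of hubs drops, then $d_y=4$. The second bound in Theorem~\ref{Thm:loss}(2) then gives $D\ge\pi^2/16>0.61$, while $\Delta\le\delta(4)-\delta(6)<0.47$.
\end{proof}

\begin{theorem}\label{Thm:main}
If an ideal right-angled polyhedron $P$ is checkerboard colored with $w$ white faces and $b$ black faces, then
\[ \vol(P)\ \ge\ 2u(w-1)-\delta(2b-w-1). \]
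If at least two white faces are not triangles, the two sides differ by at least $1/100$.
\end{theorem}

\begin{proof}
Write $P=P(Q)$. By Theorem~\ref{Thm:BG}, we can reduce $Q$ to $K_4$, for which $\vol P(K_4)=4u=B(K_4)$. Apply Lemma~\ref{Lem:step} at each step. If $Q$ has at least two hubs, then at some step their number falls below two.
\end{proof}

\section{Smallest volumes}\label{Sec:volume}

We now identify the minimizers. Define
\[ m(2n)=2nu-\delta(n),\qquad m(2n+3)=(2n+4)u-\delta(n)\qquad(n\ge3). \]
These are the volumes of $A_n$ and $A_n^+$.

\begin{theorem}\label{Thm:minimal}
For every $n\ge3$, the antiprism $A_n$ is the unique ideal right-angled polyhedron of least volume with $2n$ vertices, and the twisted antiprism $A_n^+$ is the unique one of least volume with $2n+3$ vertices.
\end{theorem}

For uniqueness in the odd case, we need one explicit computation. For $1\le p\le q$ with $p+q\ge3$, let $Q_{p,q}$ be the following polyhedral graph. Take a cycle with one chord, with $p$ vertices on one side of the chord and $q$ on the other, and join these $p+q$ vertices to a new vertex by spokes. The graph $Q_{1,q}$ is a wheel with one rim vertex replaced by a triangle, so $P(Q_{1,q})=A^+_{q+1}$.

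\begin{example}\label{Ex:kites}
We compute $\vol P(Q_{2,2})$ using the right kites of \cite[Section~5.1]{CKP}. Send the ideal vertex corresponding to the chord to $\infty$. The four faces at that vertex stand over the sides of the rectangle $|{\rm Re}\,z|\le2$, $|{\rm Im}\,z|\le\sqrt3$. The other white faces lie over the circles of radius $1$ centered at $0$ and $\pm1\pm i\sqrt3$. The other black faces lie over the circles of radius $\sqrt3$ centered at $\pm2$, and of radius $1/\sqrt3$ centered at $\pm2i/\sqrt3$.

Twelve pairs of these circles are orthogonal, and in each pair the ratio of the radii is $\sqrt3$. Each pair gives a right kite, which contributes $\Lambda(\pi/6)+\Lambda(\pi/3)$. Hence
\[ \vol P(Q_{2,2})=10.149\ldots\ >\ 9.686\ldots=B(Q_{2,2}). \]
\end{example}

\begin{proof}[Proof of Theorem~\ref{Thm:minimal}]
Let $P=P(Q)$ have $V$ vertices, and choose the coloring so that $w\ge b$. By Euler's formula, $w+b=V+2$. Recall that $\delta(n(Q))\le\delta(3)=2u$.

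Suppose $V=2n$. If $w\ge n+2$, then Theorem~\ref{Thm:main} gives $\vol(P)\ge2nu>m(V)$. Otherwise $w=b=n+1$, so $n(Q)=n$ and $\vol(P)\ge m(V)$. If equality holds, $Q$ has at most one hub. Then one vertex has degree $n=w-1$ and the others have degree $3$. So $Q$ is a wheel, and $P=A_n$.

Suppose $V=2n+3$. If $w\ge n+4$, then $\vol(P)\ge(2n+4)u>m(V)$. Otherwise $w=n+3$ and $b=n+2$, so $n(Q)=n$ and $\vol(P)\ge m(V)$.

If equality holds, then again one vertex $x$ has degree $n$ and the others have degree $3$. The graph $Q-x$ is $2$--connected, with two vertices of degree $3$ and $n$ of degree $2$, so it consists of three paths with common endpoints. The vertices of degree $2$ all lie on the face that contained $x$, so one of the paths is a single edge. Thus $Q=Q_{p,q}$ with $p+q=n$.

If $p\ge2$, we can remove spokes until we reach $Q_{2,2}$. Lemma~\ref{Lem:step} and Example~\ref{Ex:kites} then give $\vol(P)>B(Q)=m(V)$, a contradiction. Hence $p=1$ and $P=A_n^+$.
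\end{proof}

\subsection{Volume per vertex}
Egorov and Vesnin \cite{EVspectra} study the set of ratios $\vol(P)/V$. For the antiprisms, these ratios increase to $\voct/4$. The next result determines the part of the set below $\voct/4$, up to finitely many values.

\begin{corollary}
Apart from the antiprisms, only finitely many ideal right-angled polyhedra satisfy $\vol(P)<\frac{\voct}{4}V$.
\end{corollary}

\begin{proof}
If $V=2n+3$ with $n\ge6$, then $m(V)-uV=u-\delta(n)>0$. Let $V=2n$, and suppose $P$ is not an antiprism. By the preceding proof, either $\vol(P)\ge uV$, or $w=b$ and $Q$ has at least two hubs. In the latter case, $\vol(P)\ge uV-\delta(n)+1/100$, and $\delta(n)\to0$. Finally, there are only finitely many polyhedra for each $V$.
\end{proof}

\subsection{Comparison to other volume bounds}
Replacing $\delta(2b-w-1)$ by its largest value $2u$ in Theorem~\ref{Thm:main} gives $\vol(P)\ge2u(w-2)$, and hence Atkinson's bound $u(V-2)$. Our proof does not use Miyamoto's theorem. The optimal bound $m(V)$ exceeds Atkinson's by an amount tending to $\voct/2$ for even $V$, and to $3\voct/4$ for odd $V$.

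For a hyperbolic alternating link $K$, the right-angled volume $\vol^\perp(K)$ is twice the total volume of its Andreev polyhedra, and $\vol^\perp(K)\le\vol(K)$ by \cite[Section~5]{CKP}. Thus Theorem~\ref{Thm:minimal} has the following consequence.

\begin{corollary}
If the Andreev polyhedra of $K$ have $V_1,\dots,V_r$ vertices, then $\vol(K)\ge2\sum_i m(V_i)$. In particular, suppose $K$ has a reduced prime alternating diagram with $c\ge6$ crossings and no nontrivial $4$--circuits. Then
\[ \vol(K)\ \ge\ \vol^\perp(K)\ \ge\ 2m(c), \]
and the second inequality is sharp for every possible $c$.
\end{corollary}

For such diagrams, the bound of Lackenby \cite{Lackenby} and Agol, Storm and Thurston \cite{AST} is $\frac{\voct}{2}(c-2)$, which is strictly smaller when $c>6$. For $c=2n$, the second inequality is an equality for the weaving link $W(3,n)$, whose projection is the $1$--skeleton of $A_n$. (For $n=6$, this gives $\vol^\perp=20.2988\ldots$. The value $19.4287$ in Table~1 of the arXiv version of \cite{CKP} disagrees with Thurston's formula and appears to be a misprint.)

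\subsection{Further questions}\label{Sec:questions}
Theorem~\ref{Thm:main} treats all the hubs together, as if they were a single one. Gluing antiprisms along white triangles suggests that each hub contributes separately.

\begin{question}
Does every polyhedral graph $Q$ with $w$ vertices satisfy
\[ \vol P(Q)\ \ge\ 2u(w-2)+\sum\nolimits_x\big(2u-\delta(d_x)\big)\,? \]
\end{question}

Cases 1 and 2 of Lemma~\ref{Lem:step} are already strong enough for this. What is missing is a better estimate for an edge joining two hubs.

Among compact right-angled polyhedra, the L\"obell polyhedra play the role of the antiprisms \cite{Inoue}. However, their smallest faces are pentagons, which are not rigid, so Lemma~\ref{Lem:inscribed} does not carry over directly.

\begin{question}
Does the L\"obell polyhedron with $4n$ vertices have the least volume among compact right-angled polyhedra with $4n$ vertices?
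\end{question}

\end{document}
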